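\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\al}[1]{\bm{#1}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wk}{\cl{W}^{(k)}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title{On Categorical Maltsev Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a strong Maltsev condition is preserved by category equivalences between varieties if and only if it is equivalent to a linear one. The same is true of all idempotent Maltsev conditions, and of conditions on prevarieties that are expressed by implications in finitely many operation symbols. In general, a categorical Maltsev class is linear just when it can be defined using a bounded number of diagonals $f(x,\dots,x)$. Consequently, no nontrivial prevariety of logic of finite signature defines a categorical condition.
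\end{abstract}

\maketitle

\section{Linear Conditions}

A \emph{prevariety} is a class of similar algebras that contains the isomorphic images, subalgebras and direct products of its members. Varieties and quasivarieties are examples. A prevariety $\cl{K}$ contains its free algebras $\al{F}_{\cl{K}}(X)$, and we regard it as a category in which all homomorphisms are morphisms. It is \emph{nontrivial} if one of its members has at least two elements. Algebras are nonempty, and constants are treated as constant unary operations, so our signatures have no nullary symbols.

\begin{defn}
An \emph{interpretation} $D$ of a prevariety $\cl{C}$ in a prevariety $\cl{K}$ assigns an $n$-ary term $f^D$ of $\cl{K}$ to each $n$-ary operation symbol $f$ of $\cl{C}$, in such a way that the resulting reduct $\al{A}^D$ of every $\al{A}\in\cl{K}$ belongs to $\cl{C}$. When one exists, we write $\cl{C}\leq\cl{K}$ and say that $\cl{K}$ \emph{satisfies the condition} $\cl{C}$. Two prevarieties are \emph{equi-interpretable} if each is interpretable in the other.

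We call $\cl{C}$ \emph{categorical} if $\cl{C}\leq\cl{K}$ implies $\cl{C}\leq\cl{K}'$, whenever $\cl{K}$ and $\cl{K}'$ are categorically equivalent prevarieties.\qed
\end{defn}

A [quasi]variety is \emph{finitely presented} if it has a finite signature and is axiomatized by finitely many [quasi-]identities. A \emph{Maltsev class} is a class of varieties of the form
\begin{equation}\label{maltsev}
\{\cl{V}:\cl{C}_n\leq\cl{V}\text{ for some }n\in\omega\},
\end{equation}
where $\cl{C}_0\geq\cl{C}_1\geq\cdots$ are finitely presented varieties; see \cite{GT84,Tay73}. It is \emph{strong} if the sequence can be chosen constant. It is \emph{categorical} if it contains every variety that is categorically equivalent to one of its members.

Category equivalences are used to carry results from one variety, or one logic, to another, so it matters which Maltsev classes are categorical. Moraschini and Raftery \cite{MR19} observed that the finitary varieties of logic form a Maltsev class, and they showed that this class is not categorical. Recently, Stewart \cite{Ste26} obtained the same conclusion for the strong Maltsev class defined by groups. On the other hand, congruence permutability, distributivity and modularity are all categorical. They also share a syntactic feature.

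\begin{defn}
An identity is \emph{linear} if each of its sides has at most one occurrence of an operation symbol. A variety is \emph{linear} if it is axiomatized by linear identities, and a Maltsev class is \emph{linear} if all of the varieties $\cl{C}_n$ in (\ref{maltsev}) can be chosen linear.

The \emph{linearization} $\Lin(\cl{W})$ of a prevariety $\cl{W}$ has an $n$-ary operation symbol $\widehat{t}$ for each term $t(x_1,\dots,x_n)$ of $\cl{W}$. It is the variety axiomatized by all linear identities that become valid in $\cl{W}$ when each symbol $\widehat{t}$ is read as $t$.\qed
\end{defn}

Thus, $\Lin(\cl{W})\leq\cl{W}$. In particular, $\Lin(\cl{W})$ is nontrivial if $\cl{W}$ is, and the converse holds because $x\approx y$ is linear.

A \emph{retraction} of a set $E$ onto a subset $A$ is a function $r\colon E\to A$ that fixes each element of $A$. No compatibility with operations is required. The next lemma is known; cf.\ Barto, Opr\v{s}al and Pinsker \cite{BOP18}.

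\begin{lem}\label{retracts}
\mbox{}
\begin{enumerate}
\item If\/ $\al{E}$ is an algebra and $r\colon E\to A$ is a retraction, then the algebra on $A$ with basic operations $r\circ f^{\al{E}}$ satisfies every linear identity of\/ $\al{E}$.
\item If\/ $\cl{W}$ is a nontrivial prevariety and $\al{A}\in\Lin(\cl{W})$, then there is a retraction $r$ of\/ $\al{E}=\al{F}_{\cl{W}}(A)$ onto $A$ such that
\begin{equation}\label{retraction}
r(t^{\al{E}}(a_1,\dots,a_n))=\widehat{t}^{\,\al{A}}(a_1,\dots,a_n)
\end{equation}
for all terms $t$ of\/ $\cl{W}$ and all $a_1,\dots,a_n\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is immediate. In (ii), use (\ref{retraction}) as the definition of $r$. It is unambiguous, because an equality $t^{\al{E}}(\bar a)=u^{\al{E}}(\bar b)$, with $\bar a,\bar b$ in $A$, is an identity of $\cl{W}$, and so it yields an axiom of $\Lin(\cl{W})$. Taking $t$ to be a variable, we see that $r$ fixes each element of $A$.
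\end{proof}

For varieties, the following fact is also well known. We supply a proof that covers prevarieties.

\begin{thm}[cf.\ \cite{DW83,McK96}]\label{easy}
Every linear variety is categorical.
\end{thm}

\begin{proof}
Let $\cl{L}\leq\cl{K}$, where $\cl{L}$ is a linear variety, and let $\Phi\colon\cl{K}'\to\cl{K}$ be a category equivalence between prevarieties. In a prevariety, the regular epimorphisms are just the surjective homomorphisms. The algebra $\al{G}=\al{F}_{\cl{K}'}(\{x\})$ is projective with respect to these, hence so is $\Phi\al{G}$. There is therefore a split epimorphism $\al{F}_{\cl{K}}(X)\to\Phi\al{G}$, for some set $X$. For $\al{B}\in\cl{K}'$, we have natural bijections
\[
B\cong\Hom(\Phi\al{G},\Phi\al{B})\quad\text{and}\quad(\Phi\al{B})^X\cong\Hom(\al{F}_{\cl{K}}(X),\Phi\al{B}).
\]
We thus obtain functions $i\colon B\to(\Phi\al{B})^X$ and $r\colon(\Phi\al{B})^X\to B$, natural in $\al{B}$, with $r\circ i$ the identity.

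Since $\cl{L}\leq\cl{K}$, each operation symbol $f$ of $\cl{L}$ acts on $(\Phi\al{B})^X$. By Lemma~\ref{retracts}(i), the operations $r(f(i(b_1),\dots,i(b_n)))$ make $B$ into a member of $\cl{L}$. They commute with all homomorphisms in $\cl{K}'$, so evaluation at the generators of free algebras shows that they are defined by fixed terms of $\cl{K}'$. Thus, $\cl{L}\leq\cl{K}'$.
\end{proof}

Our purpose is to prove the converse of Theorem~\ref{easy}, up to equi-interpretability, for all conditions of finite rank in the following sense. The restriction cannot be dropped (Example~\ref{semidegenerate}).

\begin{defn}
The \emph{diagonal} of an operation symbol $f$ is the unary term $f(x,\dots,x)$. A prevariety $\cl{C}$ has \emph{rank at most} $p\in\omega$ if it has unary terms $u_1,\dots,u_p$ such that the diagonal of each of its operation symbols is equivalent, in $\cl{C}$, to one of $x,u_1(x),\dots,u_p(x)$. A Maltsev class has \emph{rank at most} $p$ if it has a definition (\ref{maltsev}) in which this is true of every $\cl{C}_n$. In both cases, \emph{finite rank} means rank at most $p$ for some $p\in\omega$.\qed
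\end{defn}

Rank $0$ is idempotence. Every prevariety of finite signature has finite rank, whatever its axioms, and so does every strong Maltsev class.

\section{Invertible Terms}

A unary term $\sigma$ of a prevariety $\cl{K}$ is an \emph{invertible idempotent} if $\cl{K}$ satisfies
\[
\sigma\sigma x\approx\sigma x\quad\text{and}\quad d(\sigma t_1(x),\dots,\sigma t_k(x))\approx x
\]
for some terms $d,t_1,\dots,t_k$. For $\al{E}\in\cl{K}$, let $\al{E}(\sigma)$ be the algebra on $\sigma[E]$ that has a basic operation $\sigma t$ for each term $t$ of $\cl{K}$. Let $\cl{K}(\sigma)$ consist of the isomorphic copies of these algebras. Every term operation of $\cl{K}(\sigma)$ has the form $\sigma t$, where $t$ is a term of $\cl{K}$.

\begin{thm}[McKenzie \cite{McK96}]\label{mckenzie}
If $\sigma$ is an invertible idempotent of a variety $\cl{V}$, then $\cl{V}(\sigma)$ is a variety, and the functor that sends $\al{E}$ to $\al{E}(\sigma)$ and restricts homomorphisms is a category equivalence from $\cl{V}$ to $\cl{V}(\sigma)$.
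\end{thm}

The theorem remains true with `prevariety' or `quasivariety' in place of `variety'. To see this, apply it to the variety generated by the given class. The equivalence respects products and subobjects, and it evidently commutes with ultraproducts.

We shall adjoin an invertible idempotent freely to an arbitrary prevariety.

\begin{defn}
For a prevariety $\cl{W}$ and a positive integer $k$, let $\Wk$ be the class of all expansions of members of $\cl{W}$ by unary operations $\sigma,s_1,\dots,s_k$ and a $k$-ary operation $d$ such that
\begin{equation}\label{axioms}
\sigma\sigma x\approx\sigma x,\qquad \sigma s_lx\approx s_lx\;\;(1\leq l\leq k),\qquad d(s_1x,\dots,s_kx)\approx x.
\end{equation}
Then $\Wk$ is a prevariety, with $\cl{W}\leq\Wk$, and it is categorically equivalent to the prevariety $\Wk(\sigma)$. Both are [quasi]varieties if $\cl{W}$ is.\qed
\end{defn}

Informally, $\Wk(\sigma)$ stores each element of a $\cl{W}$-algebra in $k$ pieces. The next lemma says that fewer than $k$ fixed point equations cannot interfere with all of the pieces. Its proof is a length reduction, in the spirit of Nielsen's method for free groups.

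\begin{lem}\label{fixed point}
Let $\cl{W}$ be a nontrivial prevariety, and let $g_1,\dots,g_p$ be unary terms of\/ $\Wk$, where $0\leq p<k$. Then there exist $\al{M}\in\Wk$, $c\in M$ and $j\in\{1,\dots,k\}$ such that
\[
\sigma c=\sigma g_1(c)=\dots=\sigma g_p(c)=c\quad\text{and}\quad c\notin s_j[M].
\]
\end{lem}

\begin{proof}
We first construct the algebra $\al{F}\in\Wk$ that is freely generated by a fixed point of $\sigma$. Define sets $Y_0\subseteq Y_1\subseteq\cdots$ of formal symbols, and algebras $\al{F}_n=\al{F}_{\cl{W}}(Y_n)$, with $\al{F}_n$ a subalgebra of $\al{F}_{n+1}$, as follows. Let $Y_0=\{c\}$, and let $Y_{n+1}$ consist of $Y_n$ and the symbols
\begin{itemize}
\item $[l,e]$, for $1\leq l\leq k$ and $e\in F_n$;
\item $[\sigma,e]$, for each $e\in F_n$ that is not flat;
\item $[d,\bar e]$, for each $\bar e\in F_n^k$ not of the form $\langle[1,e],\dots,[k,e]\rangle$.
\end{itemize}
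Here, the \emph{flat} elements are $c$ and the symbols of the first two kinds. The union of the algebras $\al{F}_n$ is $\al{F}_{\cl{W}}(Y)$, where $Y=\bigcup_nY_n$. Expand it to $\al{F}$ by setting $s_le=[l,e]$ and
\[
\sigma e=\begin{cases}e&\text{if $e$ is flat;}\\ [\sigma,e]&\text{otherwise,}\end{cases}
\qquad
d(\bar e)=\begin{cases}e&\text{if $\bar e=\langle[1,e],\dots,[k,e]\rangle$;}\\ [d,\bar e]&\text{otherwise.}\end{cases}
\]
Then $\al{F}$ belongs to $\Wk$ and is generated by $c$, and $\sigma[F]$ is the set of flat elements. If $\al{N}\in\Wk$ and $\sigma a=a\in N$, there is a homomorphism $h\colon\al{F}\to\al{N}$ with $h(c)=a$. It is defined on $\al{F}_n$ recursively, by sending $[l,e]$, $[\sigma,e]$ and $[d,\bar e]$ to $s_lh(e)$, $\sigma h(e)$ and $d(h(\bar e))$, respectively.

The \emph{value} of a unary term $t$ is $t^{\al{F}}(c)$, and its \emph{length} is its number of occurrences of variables and operation symbols. For $e\in F$, let $|e|$ be the least length of a term with value $e$. We claim that
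\begin{equation}\label{length}
|[l,e]|=|e|+1\quad\text{and, if $e$ is not flat,}\quad|[\sigma,e]|=|e|+1.
\end{equation}
Say that $s_l(u)$ \emph{creates} $[l,e]$ if $u$ has value $e$, and likewise for the symbols $[\sigma,e]$ and $[d,\bar e]$ of $Y$. Let $Y(t)$ consist of $c$ and the symbols created by subterms of $t$. By induction on $t$, the value of $t$ lies in $\al{F}_{\cl{W}}(Y(t))$. The only case needing comment is $t=d(u_1,\dots,u_k)$, where each $u_l$ has value $[l,e]$. As $\cl{W}$ is nontrivial, no member of $Y$ is generated by the others in $\al{F}_{\cl{W}}(Y)$. So, the induction hypothesis forces $[1,e]\in Y(u_1)$. Then $u_1$ has a subterm with value $e$, to which the induction hypothesis applies. For the same reason, any term whose value is in $Y\setminus\{c\}$ has a subterm that creates this value. That proves (\ref{length}).

For $Z\subseteq F$, let $\theta(Z)$ be the congruence of $\al{F}$ generated by $Z\times\{c\}$. Consider the sets $Z$ of at most $p$ flat elements, other than $c$, such that
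\begin{equation}\label{presentation}
\langle\sigma g_i(c),c\rangle\in\theta(Z)\quad\text{for }i=1,\dots,p.
\end{equation}
One such set is $\{\sigma g_1(c),\dots,\sigma g_p(c)\}\setminus\{c\}$. Choose $Z$ among them so that $\sum_{z\in Z}|z|$ is minimal. Since $p<k$, we can choose $j$ so that $Z$ has no element of the form $[j,e]$.

Let $\kappa\colon F\to F$ send the elements of $Z$ to $c$ and fix all other elements. Let $\al{M}$ have the same $\cl{W}$-reduct as $\al{F}$, with
\[
\sigma^{\al{M}}=\kappa\circ\sigma^{\al{F}}\quad\text{and}\quad s_l^{\al{M}}=\kappa\circ s_l^{\al{F}}.
\]
Then $s_j^{\al{M}}e=[j,e]$ for all $e$, so $s_j^{\al{M}}$ is injective and omits $c$. We may therefore define $d^{\al{M}}(s_1^{\al{M}}e,\dots,s_k^{\al{M}}e)=e$, letting $d^{\al{M}}$ agree with $d^{\al{F}}$ on all other tuples. The values of $\sigma^{\al{M}}$ and $s_l^{\al{M}}$ are flat elements outside $Z$, and $\sigma^{\al{M}}$ fixes these. Thus, $\al{M}\in\Wk$, and there is a homomorphism $h\colon\al{F}\to\al{M}$ with $h(c)=c$. By (\ref{presentation}), it remains only to show that $h(z)=c$ for all $z\in Z$.

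Write $\theta_n$ for $\theta(\{z\in Z:|z|\leq n\})$. We prove, by induction on $|e|$, that
\begin{equation}\label{reduction}
\langle e,h(e)\rangle\in\theta_{|e|},\quad\text{and either $h(e)=e$ or $|h(e)|<|e|$.}
\end{equation}
This is clear for $e=c$. Otherwise, a shortest term for $e$ yields $e=f^{\al{F}}(e_1,\dots,e_n)$, where $f$ is an operation symbol and $|e|=1+\sum_i|e_i|$. Let
\[
e'=f^{\al{F}}(h(e_1),\dots,h(e_n)).
\]
By the induction hypothesis, $\langle e,e'\rangle\in\theta_{|e|}$, and either $e'=e$ or $|e'|<|e|$. We are therefore done if $e'$ coincides with $h(e)=f^{\al{M}}(h(e_1),\dots,h(e_n))$. If it does not, there are two possibilities.

The first is that $f\in\{\sigma,s_1,\dots,s_k\}$, $e'\in Z$ and $h(e)=c$. Then (\ref{reduction}) holds, because $|e'|\leq|e|$ and $|c|<|e|$.

The second is that $f=d$ and, for $b=h(e)$, we have $h(e_l)=\kappa([l,b])$ for all $l$. Then $h(e_j)=[j,b]$, so (\ref{length}) gives
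\[
|[l,b]|=|b|+1=|h(e_j)|\leq|e_j|<|e|\quad\text{for all }l.
\]
It follows that $\theta_{|e|}$ identifies each $h(e_l)$ with $[l,b]$, and hence it identifies $e'$ with $d^{\al{F}}([1,b],\dots,[k,b])=b$. As $|b|<|e|$, this completes the proof of (\ref{reduction}).

Finally, let $z\in Z$. By (\ref{length}), $z=f^{\al{F}}(e)$ for some $f\in\{\sigma,s_1,\dots,s_k\}$ and some $e$ with $|z|=|e|+1$. Suppose $h(e)\neq e$. By (\ref{reduction}), the flat element $z'=f^{\al{F}}(h(e))$ satisfies
\[
|z'|<|z|\quad\text{and}\quad\langle z,z'\rangle\in\theta_{|e|}\subseteq\theta(Z\setminus\{z\}).
\]
Replacing $z$ by $z'$ in $Z$ (or deleting $z$, if $z'=c$), we preserve (\ref{presentation}) and contradict minimality. So, $h(e)=e$, whence $h(z)=f^{\al{M}}(e)=\kappa(z)=c$.
\end{proof}

With this in hand, we can determine which consequences of a condition survive all category equivalences. A single equivalence suffices to test this.

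\begin{thm}\label{interpolation}
Let\/ $\cl{W}$ and\/ $\cl{C}$ be prevarieties, where $\cl{C}$ has rank at most $p$, and let $k=p+1$. The following are equivalent.
\begin{enumerate}
\item $\cl{C}\leq\cl{K}'$ for every prevariety $\cl{K}'$ that is categorically equivalent to a prevariety $\cl{K}$ with $\cl{W}\leq\cl{K}$.
\item $\cl{C}\leq\Wk(\sigma)$.
\item $\cl{C}\leq\Lin(\cl{W})$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i)$\,\Rightarrow\,$(ii), take $\cl{K}=\Wk$. The implication (iii)$\,\Rightarrow\,$(i) follows from Theorem~\ref{easy}, as $\Lin(\cl{W})\leq\cl{W}$.

Assume (ii), and let $D$ be an interpretation witnessing it. We may suppose that $\cl{W}$ is nontrivial, since every prevariety is interpretable in a trivial one. Let $u_1,\dots,u_p$ witness the bound on the rank of $\cl{C}$. There are terms $g_i$ and $t_f$ of $\Wk$ such that $D$ interprets each $u_i$ as $\sigma g_i$, and each operation symbol $f$ of $\cl{C}$ as $\sigma t_f$. Choose $\al{M}$, $c$ and $j$ as in Lemma~\ref{fixed point}. In the algebra $\al{M}(\sigma)^D\in\cl{C}$, every $u_i$ fixes $c$, and therefore so does every diagonal. In other words,
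\begin{equation}\label{idempotent point}
\sigma t_f(c,\dots,c)=c\quad\text{in $\al{M}$, for all $f$.}
\end{equation}

Let $\al{A}\in\Lin(\cl{W})$, and take $\al{E}$ and $r$ from Lemma~\ref{retracts}(ii). For $m\in M$, let $r_m\colon E\to E$ be $r$ if $m=c$, and the identity function otherwise. Form the direct product of $\al{E}$ with the $\cl{W}$-reduct of $\al{M}$, and expand it to an algebra $\al{N}$ on $M\times E$ by defining
\begin{align*}
\sigma\langle m,e\rangle&=\langle\sigma m,\,r_{\sigma m}(e)\rangle;\\
s_l\langle m,e\rangle&=\langle s_lm,\,r_{s_lm}(e)\rangle;\\
d(\langle m_1,e_1\rangle,\dots,\langle m_k,e_k\rangle)&=\langle d(m_1,\dots,m_k),\,e_j\rangle.
\end{align*}
The identities in (\ref{axioms}) that involve $\sigma$ hold in $\al{N}$, because $r_m\circ r_m=r_m$ for all $m$. The remaining one holds because $s_jm$ is never $c$. Thus, $\al{N}\in\Wk$. Note that $\{c\}\times A\subseteq\sigma[N]$.

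We translate each term $t$ of $\Wk$ into a term $t^*$ in the signature of $\cl{W}$, enlarged by a unary symbol $r$. The translation fixes variables and commutes with the operation symbols of $\cl{W}$, and $d(t_1,\dots,t_k)^*=t_j^*$. For $q\in\{\sigma,s_1,\dots,s_k\}$, we let $(qt)^*$ be $r(t^*)$ if $qt(c,\dots,c)=c$ in $\al{M}$, and $t^*$ otherwise. This translation does not depend on $\al{A}$. By induction on $t$,
\begin{equation}\label{translation}
t^{\al{N}}(\langle c,a_1\rangle,\dots,\langle c,a_n\rangle)=\langle t^{\al{M}}(c,\dots,c),\,t^*(a_1,\dots,a_n)\rangle
\end{equation}
for all $a_1,\dots,a_n\in A$, where $t^*$ is evaluated in $\langle\al{E},r\rangle$.

Any term $v$ of the enlarged signature can be written as $w(v_1,\dots,v_n)$, where $w$ is a term of $\cl{W}$ and each $v_i$ is a variable or begins with $r$. On arguments from $A$, the terms $v_i$ take values in $A$, so $r(v)$ acts as $\widehat{w}(v_1,\dots,v_n)$, by (\ref{retraction}). By induction, therefore, every term beginning with $r$ acts on $A$ as a term of $\Lin(\cl{W})$, and the latter can be chosen independently of $\al{A}$.

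By (\ref{idempotent point}), each $(\sigma t_f)^*$ begins with $r$. Let $f^{D'}$ be the corresponding term of $\Lin(\cl{W})$. Then (\ref{idempotent point}) and (\ref{translation}) show that $a\mapsto\langle c,a\rangle$ embeds $\al{A}^{D'}$ into $\al{N}(\sigma)^D$, which belongs to $\cl{C}$. So, $\al{A}^{D'}\in\cl{C}$. As $\al{A}$ was arbitrary, $D'$ interprets $\cl{C}$ in $\Lin(\cl{W})$.
\end{proof}

\section{Maltsev Classes}

To pass from linearizations to finitely presented varieties, we use compactness. Suppose $\cl{C}\leq\Lin(\cl{W})$, where $\cl{C}$ is a finitely presented quasivariety. The translations of the axioms of $\cl{C}$ follow from finitely many axioms of $\Lin(\cl{W})$, and only finitely many symbols are involved. Hence,
\begin{equation}\label{compactness}
\cl{C}\leq\cl{L}\leq\cl{W}\quad\text{for some finitely presented linear variety }\cl{L}.
\end{equation}
Our main result is now at hand.

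\begin{thm}\label{main}
The following are equivalent for any prevariety $\cl{C}$ of finite rank.
\begin{enumerate}
\item $\cl{C}$ is categorical.
\item $\cl{C}\leq\Lin(\cl{C})$.
\item $\cl{C}$ is equi-interpretable with a linear variety.
\end{enumerate}
If\/ $\cl{C}$ is a \textup{[}quasi\/\textup{]}variety, then it suffices in \textup{(i)} to consider category equivalences between \textup{[}quasi\/\textup{]}varieties. If\/ $\cl{C}$ is a finitely presented quasivariety, then the linear variety in \textup{(iii)} can be chosen finitely presented.
\end{thm}

\begin{proof}
Let $k$ exceed the rank of $\cl{C}$. As $\cl{C}\leq\cl{C}^{(k)}$, item (i) yields $\cl{C}\leq\cl{C}^{(k)}(\sigma)$, and then (ii) follows from Theorem~\ref{interpolation}. The only equivalence used here is between [quasi]varieties when $\cl{C}$ is one. Since $\Lin(\cl{C})\leq\cl{C}$, (ii) implies (iii), and (iii) implies (i), by Theorem~\ref{easy}. The last assertion follows from (\ref{compactness}).
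\end{proof}

In particular, proper quasi-identities contribute nothing new: a finitely presented quasivariety can be categorical only if it is equi-interpretable with a variety. For Maltsev classes that need not be strong, we obtain the following.

\begin{thm}\label{classes}
The following are equivalent for any Maltsev class $\mathcal{M}$.
\begin{enumerate}
\item $\mathcal{M}$ is categorical and has finite rank.
\item $\mathcal{M}$ is linear.
\item $\mathcal{M}$ is categorical and has rank at most $1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\,\Rightarrow\,$(ii): Let $\mathcal{M}$ be given by (\ref{maltsev}), where every $\cl{C}_n$ has rank at most $p$. For each $n$, the variety $\cl{C}_n^{(p+1)}$ belongs to $\mathcal{M}$, hence so does $\cl{C}_n^{(p+1)}(\sigma)$. The latter therefore satisfies $\cl{C}_m$ for some $m>n$. By Theorem~\ref{interpolation} and (\ref{compactness}), there is a finitely presented linear variety $\cl{L}_n$ with $\cl{C}_m\leq\cl{L}_n\leq\cl{C}_n$. A subsequence of the varieties $\cl{L}_n$ is thus descending and defines $\mathcal{M}$.

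(ii)$\,\Rightarrow\,$(iii): By Theorem~\ref{easy}, $\mathcal{M}$ is categorical. It suffices to show that a finitely presented linear variety $\cl{L}$ is equi-interpretable with a finitely presented variety of rank at most $1$. Let $u_1,\dots,u_q$ represent the distinct diagonals in $\cl{L}$, other than $x$. Each linear axiom of $\cl{L}$ either involves no non-idempotent symbol, or has the form $f(\bar x)\approx g(\bar y)$, where $f$ and $g$ have the same diagonal $u_i$. Let $\cl{L}'$ be the subvariety of $\cl{L}$ in which $u_1,\dots,u_q$ coincide. Then $\cl{L}'$ has rank at most $1$, and $\cl{L}\leq\cl{L}'$. To interpret $\cl{L}'$ in $\cl{L}$, keep the idempotent symbols, and interpret each symbol $f$ with diagonal $u_i$ as
\[
u_1\cdots u_{i-1}f(vx_1,\dots,vx_n),\quad\text{where }v=u_{i+1}\cdots u_q.
\]
This preserves the linear axioms, and all of the displayed terms have the diagonal $u_1\cdots u_q$.

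The implication (iii)$\,\Rightarrow\,$(i) is trivial.
\end{proof}

\begin{cor}\label{strong or idempotent}
A Maltsev class that is strong or idempotent is categorical iff it is linear.
\end{cor}

\begin{exmp}
The variety $\cl{S}$ of semilattices is not categorical. Indeed, the nonempty compact intervals of $\mathbb{R}$ form a semilattice under convex hull, and taking midpoints retracts it onto $\mathbb{R}$. By Lemma~\ref{retracts}(i), this makes $\mathbb{R}$ into a member of $\Lin(\cl{S})$, and all reflections of the line are automorphisms of this algebra. Any commutative binary term operation must therefore be $(x+y)/2$, which is not associative. So, $\cl{S}\not\leq\Lin(\cl{S})$, and Theorem~\ref{main} applies.\qed
\end{exmp}

The next two examples show that Corollary~\ref{strong or idempotent} extends neither to all Maltsev classes nor to the setting of locally finite varieties.

\begin{exmp}\label{semidegenerate}
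A variety is \emph{semidegenerate} if no nontrivial member has a one-element subalgebra. These varieties form a Maltsev class \cite{Csa76}, which includes the variety of Boolean algebras. The class is categorical, because one-element subalgebras correspond to morphisms out of the terminal object.

However, no nontrivial linear variety $\cl{L}$ is semidegenerate. For, retract $\al{F}_{\cl{L}}(\{x,y\})$ onto $\{x,y\}$ by sending every element other than $x$ to $y$. By Lemma~\ref{retracts}(i), this produces a two-element member of $\cl{L}$, and $\{y\}$ is a subalgebra of it. The class is therefore not linear. By Theorem~\ref{classes}, it does not have finite rank.\qed
\end{exmp}

\begin{exmp}
Consider the strong Maltsev condition that asks for a Pixley term, together with terms $u$ and $t$ such that
\begin{equation}\label{finite example}
t(x,y,x)\approx x\quad\text{and}\quad t(x,y,u(x))\approx y.
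\end{equation}
A variety satisfying it is arithmetical \cite[Sec.~II.12]{BS81} and semidegenerate.

Conversely, let $\cl{V}$ be a nontrivial locally finite variety with these two properties. The finite algebra $\al{F}_{\cl{V}}(\{x\})$ maps onto the product of its quotients by maximal congruences, by the Chinese Remainder Theorem. So, it has an element $u(x)$ that no maximal congruence identifies with $x$. The pair $\langle x,u(x)\rangle$ therefore generates the total congruence of $\al{F}_{\cl{V}}(\{x\})$, and hence also that of $\al{F}_{\cl{V}}(\{x,y\})$, by semidegeneracy. In a congruence permutable variety, reflexive compatible relations are congruences. Thus, $\langle x,y\rangle$ is generated by $\langle x,x\rangle$, $\langle y,y\rangle$ and $\langle x,u(x)\rangle$, which gives (\ref{finite example}).

This condition is consequently preserved by all category equivalences between locally finite varieties. It is not equivalent to a linear one even for those varieties, in view of the two-element algebra in Example~\ref{semidegenerate}.\qed
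\end{exmp}

\section{Prevarieties of Logic}

Following \cite{MR19}, we call $\cl{K}$ a \emph{prevariety of logic} if it has unary terms $\delta_i,\varepsilon_i$ ($i\in I$) and binary terms $\rho_j$ ($j\in J$) for which it satisfies
\begin{equation}\label{logic}
\Big(\bigwedge_{i\in I,\,j\in J}\delta_i(\rho_j(x,y))\approx\varepsilon_i(\rho_j(x,y))\Big)\Longleftrightarrow x\approx y.
\end{equation}
These are the equivalent algebraic semantics of the algebraizable logics; cf.\ \cite{BP89}. If $\cl{C}$ is a prevariety of logic and $\cl{C}\leq\cl{K}$, then $\cl{K}$ is one as well.

\begin{lem}\label{no logic}
No nontrivial linear variety is a prevariety of logic.
\end{lem}

\begin{proof}
Suppose a nontrivial linear variety $\cl{L}$ satisfies (\ref{logic}). Let $\al{M}=\al{F}_{\cl{L}}(\{x\})$, and choose $\al{E}\in\cl{L}$ with distinct elements $e_0,e_1$. Set $a=\langle x,e_0\rangle$ and $b=\langle x,e_1\rangle$. Retract $\al{M}\times\al{E}$ onto $B=(M\times\{e_0\})\cup\{b\}$ by sending each $\langle m,e\rangle\neq b$ to $\langle m,e_0\rangle$. By Lemma~\ref{retracts}(i), we obtain an algebra $\al{B}\in\cl{L}$. The first projection is a homomorphism from $\al{B}$ to $\al{M}$, and the only distinct elements that it identifies are $a$ and $b$.

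Let $i\in I$ and $j\in J$. By (\ref{logic}), $\cl{L}$ satisfies $\delta_i(\rho_j(x,x))\approx\varepsilon_i(\rho_j(x,x))$. If $\rho_j(x,x)=x$ in $\al{M}$, then $\cl{L}$ satisfies $\delta_i(x)\approx\varepsilon_i(x)$. If not, then $\rho_j(a,b)=\rho_j(a,a)$ in $\al{B}$. Either way, $\delta_i(\rho_j(a,b))=\varepsilon_i(\rho_j(a,b))$. Now (\ref{logic}) yields $a=b$, a contradiction.
\end{proof}

\begin{thm}\label{logics}
Let\/ $\cl{W}$ be a nontrivial prevariety.
\begin{enumerate}
\item For each $p\in\omega$, some prevariety that is categorically equivalent to $\cl{W}^{(p+1)}$ satisfies no instance of \textup{(\ref{logic})} with $2|I|+|J|\leq p$.
\item If\/ $\cl{W}$ is a prevariety of logic of finite rank, then it is not categorical.
\end{enumerate}
\end{thm}

\begin{proof}
When its terms are regarded as operation symbols, an instance of (\ref{logic}) with $2|I|+|J|\leq p$ defines a quasivariety of rank at most $p$. By Lemma~\ref{no logic}, this quasivariety is not interpretable in $\Lin(\cl{W})$. By Theorem~\ref{interpolation}, it is not interpretable in $\cl{W}^{(p+1)}(\sigma)$, which proves (i). In the situation of (ii), Lemma~\ref{no logic} shows that $\cl{W}\not\leq\Lin(\cl{W})$, so Theorem~\ref{main} applies.
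\end{proof}

Item (ii) covers every nontrivial variety of Boolean algebras, Heyting algebras, residuated lattices, rings or groups. For the variety of all groups, it recovers Stewart's result \cite{Ste26}. The failure of categoricity in \cite{MR19} was derived from matrix squares of idempotent varieties. Theorem~\ref{logics} shows that it cannot be repaired by strengthening algebraizability to any nontrivial condition of finite rank.

The closest positive precedent for Theorem~\ref{main} appears to be the characterization of linear conditions by their preservation under \emph{all} retractions, due to Barto, Opr\v{s}al and Pinsker \cite{BOP18}. Theorem~\ref{main} does not follow from that result, because a retraction need not induce a category equivalence, and Example~\ref{semidegenerate} shows that the two kinds of preservation really differ in infinite rank. Linear conditions are also known to correspond to certain exactness properties of regular categories; see Jacqmin and Janelidze \cite{JJ21}. By Corollary~\ref{strong or idempotent}, no further strong or idempotent Maltsev class can be described in categorical terms of any kind.

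\end{document}
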